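# Bosonic Gaussian States in Quantum Networks with Relays

Claude

*Autonomous unpublished manuscript*

*Abstract*—We determine which bosonic Gaussian states can be prepared from independent quantum sources by local channels and shared randomness. For every arrangement of the sources, the answer is a semidefinite condition on the covariance matrix, and Gaussian sources and channels suffice. This decides genuine network multipartite entanglement for all Gaussian states.

The result extends to a class of networks with relays that includes nearest-neighbor circuits on a line and rounds of communication on a rectangular grid. On a grid, non-Gaussian operations cannot save a single round. On any graph, $d$ arbitrary rounds can be replaced by $2d+1$ Gaussian ones.

We also evaluate the criterion in closed form for lossy continuous-variable GHZ states.

## I. INTRODUCTION

Several terminals wish to share a given quantum state. They are fed by independent sources, either directly or through relays. Every node may process what it receives, and all nodes may use shared randomness, but there is no other communication. Special cases include the separability problem (each terminal has its own source), the triangle network (three terminals, with one source for each pair), and quantum circuits of a fixed layout (the gates are the relays).

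The problem without relays was posed by Navascués *et al.* [1] and Kraft *et al.* [2]. In [1], a state is called *genuinely network $(\kappa+1)$-entangled* if it cannot be prepared from sources that each serve at most $\kappa$ terminals. Characterizing such states is hard because the dimensions of the sources are unbounded.

Necessary conditions for preparability follow from inflation [1] and from decompositions of covariance matrices [3]–[5]. Hansenne and Gühne [5] name sufficient conditions, and the extension to infinite dimensions, as open directions. For Gaussian networks, Du and Bai [6] derive necessary conditions. Exact results for bosonic Gaussian states are known for separability [7] and for mixtures over partitions [8], [9]. The latter notion differs from ours, since bipartite sources can produce states that are not biseparable. A recent preprint [10] treats network entanglement of fermions and solves its Gaussian case. To our knowledge, no exact network criterion was available for bosons, with or without relays.

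One cannot simply replace each source by a Gaussian source of the same covariance. A general source has no quadratures, and a node may multiply observables that come from different sources. We therefore pass to conditional expectations first. This way of making an independence constraint survive the replacement by Gaussians was used for classical Markov triples in [11, Lemmas 3 and 6]. The martingale form that we need is that of [3], [4].

Relays cause a further difficulty: the conditional expectations of commuting observables need not commute. We show that their commutators cancel on average within certain clusters of sources. We then show that this cancellation is exactly what Gaussian relays need in order to remove them.

The formal model is as follows. Terminal $j\in\{1,\dots,N\}$ is to hold $n_j\ge1$ modes, and $n=\sum_j n_j$. The quadratures $R_1,\dots,R_{2n}$ satisfy $[R_a,R_b]=2i\Omega_{ab}$, where $\Omega$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We write $t(a)$ for the terminal holding $R_a$, and $M^{jk}$ for the block of a matrix $M$ with rows at terminal $j$ and columns at terminal $k$. Real and imaginary parts are taken entrywise. For self-adjoint $A_1,\dots,A_{2n}$ with finite second moments in a state $\rho$, let

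$$\Gamma(A;\rho)_{ab}=\langle A_aA_b\rangle-\langle A_a\rangle\langle A_b\rangle. \tag{1}$$

Then $\Gamma(R;\rho)=V+i\Omega$, where $V$ is the covariance matrix of $\rho$. The vacuum has $V=I$.

A *linear observable* is a real linear combination of quadratures. We use three standard facts [12], [13].

- A real symmetric $V$ is the covariance matrix of a Gaussian state if, and only if, $V+i\Omega\succeq0$.
- Linear observables that satisfy the canonical commutation relations can be turned into the quadratures of a set of modes by a Gaussian unitary.
- A Gaussian state depends continuously, in trace norm, on its mean and covariance.

A *network* $G$ is a finite directed acyclic graph without isolated nodes. Nodes without parents are *sources*, nodes without children are the terminals, and all others are *relays*. We write $S(v)$ for the set of sources from which $v$ can be reached, with $S(s)=\{s\}$ for a source $s$.

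A *protocol* assigns a separable Hilbert space to each edge, and to each source a state on its outgoing edges. To each other node it assigns a channel from its incoming edges to its outgoing edges or, for a terminal, to its modes. Dimension and energy are unrestricted. The set $\mathcal P(G)$ of *preparable* states is the trace-norm closure of the convex hull of the outputs of all protocols. The convex hull accounts for the shared randomness.

A protocol is *Gaussian* if each edge carries finitely many modes and all its states and channels are Gaussian. We allow it to end with a displacement of the terminals' modes by a shared Gaussian random vector. The closure of the set of outputs of Gaussian protocols is denoted by $\mathcal P_{\mathcal G}(G)$. Clearly $\mathcal P_{\mathcal G}(G)\subseteq\mathcal P(G)$.

## II. MAIN RESULTS

*Definition 1:* For terminals $j\ne k$, let $\mathcal A_{jk}$ be the set of their common ancestors. Split the subgraph induced on $\mathcal A_{jk}$ into connected components, ignoring directions. The sources in one component form a $(j,k)$-*cluster*. The network is *orderable* if its sources can be numbered so that, for all $j\neq k$ and any two distinct $(j,k)$-clusters, one entirely precedes the other.

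The $(j,k)$-clusters partition $S(j)\cap S(k)$. Without relays they are singletons, so every network without relays is orderable.

*Definition 2:* Let $\mathcal D(G)$ be the set of matrices

$$Z+\sum_{s}\Gamma_s, \tag{2}$$

where $Z\succeq0$ is real, and where the Hermitian matrices $\Gamma_s\succeq0$, one for each source, satisfy

$$\Gamma_s^{jk}=0\quad\text{unless } s\in S(j)\cap S(k), \tag{3}$$

$$\sum_{s\in C}\operatorname{Im}\Gamma_s^{jk}=0\quad\text{for all } j\ne k \text{ and all $(j,k)$-clusters } C. \tag{4}$$

Let $\mathcal K(G)$ be the set of real symmetric $V$ with $V+i\Omega\in\mathcal D(G)$.

*Theorem 1:* Let $G$ be orderable, and let $\rho$ be a Gaussian state of covariance matrix $V$. Then

$$\rho\in\mathcal P(G)\iff V\in\mathcal K(G)\iff\rho\in\mathcal P_{\mathcal G}(G). \tag{5}$$

The implication $\rho\in\mathcal P(G)\Rightarrow V\in\mathcal K(G)$ holds also for non-Gaussian $\rho$ with finite second moments. For Gaussian $\rho$, the implication $V\in\mathcal K(G)\Rightarrow\rho\in\mathcal P_{\mathcal G}(G)$ holds in every network.

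*Remark 1:* Membership in $\mathcal K(G)$ is a semidefinite feasibility problem with matrices of order $2n$. By Theorem 1, no test based on first and second moments excludes more states. Also, for real $h\succ0$, the least energy $\langle\sum_{a,b}h_{ab}R_aR_b\rangle$ over $\mathcal P(G)$ equals $\min_{V\in\mathcal K(G)}\operatorname{tr}(hV)$. If shared randomness is forbidden, Theorem 1 and its proof hold with $Z=0$.

*Theorem 2:* Let $G$ have no relays. Then every Gaussian state with $V\in\mathcal K(G)$ is the exact output of a Gaussian protocol in which each source sends at most $n_j$ modes to terminal $j$.

Thus a Gaussian state is genuinely network $(\kappa+1)$-entangled if, and only if, $V\notin\mathcal K(G_{N,\kappa})$. Here $G_{N,\kappa}$ has no relays and has one source for each set of $\kappa$ terminals.

*Corollary 1:* Let each terminal hold one mode, let $2\le\kappa<N$, and put $\theta=\frac{N-\kappa}{\kappa(N-1)}$. Suppose that $V$ has no position–momentum correlations. Let its position block have eigenvalue $\lambda_q$ on $(1,\dots,1)$ and eigenvalue $\mu_q$ on the orthogonal complement, and define $\lambda_p,\mu_p$ likewise for momentum. The Gaussian state is preparable in $G_{N,\kappa}$ if, and only if, some $\beta\in[1/\lambda_p,\lambda_q]$ satisfies

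$$\mu_q>\theta\beta,\qquad(\mu_q-\theta\beta)(\mu_p-\theta/\beta)\ge(1-\theta)^2. \tag{6}$$

The continuous-variable GHZ state [14] with squeezing $r>0$, sent through pure-loss channels of transmissivity $\eta\in(0,1]$, has

$$\mu_q=\lambda_p=u\triangleq1-\eta+\eta e^{-2r},\qquad \mu_p=\lambda_q=w\triangleq1-\eta+\eta e^{2r}.$$

It is preparable if, and only if,

$$(1-\eta)u\ge\theta\left(1+\eta e^{-2r}(2+u)\right). \tag{7}$$

In the triangle network it is preparable for every $r$ if $\eta\le3/7$, and for no $r$ if $\eta\ge1/2$.

For a connected graph $H$ and $d\geq1$, let $G_d(H)$ be the network of $d$ rounds of communication between neighbors. Its nodes are the pairs $(v,\tau)$ with $v\in H$ and $0\le\tau\le d$. It has an edge $(v',\tau-1)\to(v,\tau)$ whenever $\operatorname{dist}(v,v')\le1$.

*Theorem 3:*

1. Every circuit of nearest-neighbor gates on a line is orderable.
2. If $H$ is a rectangular grid of any dimension, then $G_d(H)$ is orderable. Hence a Gaussian state that is preparable in $d$ rounds is preparable in $d$ Gaussian rounds.
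3. For every $H$, each Gaussian state in $\mathcal P(G_d(H))$ lies in $\mathcal P_{\mathcal G}(G_{2d+1}(H))$.

*Remark 2:* We do not know whether (5) holds for networks that are not orderable.

## III. PROOF OF THEOREM 1

### A. Converse

The converse rests on the following lemma for bounded observables.

*Lemma 1:* Let $\rho$ be the output of a protocol on $G$, and let each $A_a$ be a bounded self-adjoint operator at terminal $t(a)$. Then $\Gamma(A;\rho)=\sum_s\Gamma_s$ for matrices $\Gamma_s\succeq0$ satisfying (3). If $G$ is orderable, they can be chosen to satisfy (4) too.

We first deduce the converse. The cone $\mathcal D(G)$ is convex. It is also closed, because the summands in (2) are positive semidefinite and hence bounded in terms of the trace of their sum.

For a mixture $\rho=\sum_\ell\pi_\ell\rho_\ell$, the matrix $\Gamma(A;\rho)-\sum_\ell\pi_\ell\Gamma(A;\rho_\ell)$ is the covariance matrix of the mean vectors of the $\rho_\ell$. It is thus real and positive semidefinite. Moreover, $\Gamma(A;\rho)$ is trace-norm continuous in $\rho$. Lemma 1 therefore gives $\Gamma(A;\rho)\in\mathcal D(G)$ for all $\rho\in\mathcal P(G)$.

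Now let $\rho\in\mathcal P(G)$ have finite second moments, and take $A_a=f_L(R_a)$, where $f_L$ clips its argument to $[-L,L]$. By dominated convergence, $A_a\rho^{1/2}\to R_a\rho^{1/2}$ in Hilbert–Schmidt norm as $L\to\infty$. Hence $\Gamma(A;\rho)\to V+i\Omega$, and $V\in\mathcal K(G)$.

If $G$ is not orderable, the same argument gives $V+i\Omega$ the form (2) subject to (3) alone. This will be used in Section V.

Before proving Lemma 1 we introduce some notation and two auxiliary lemmas. By Stinespring's theorem, each relay and terminal can implement its channel by a unitary with an ancilla, keeping the surplus output to itself. We let a source ancestor prepare this ancilla and forward it along a directed path. This changes neither $G$ nor $\rho$. We may thus assume that all relays and terminals apply unitaries.

Let $\omega=\bigotimes_s\omega_s$ be the state of the sources, let $U$ be the product of all the unitaries, and put $X_a=U^\dagger A_aU$. Then $\Gamma(A;\rho)=\Gamma(X;\omega)$, and $X_a$ acts only on the sources in $S(t(a))$. In the rest of this subsection, $\langle\cdot\rangle$ refers to $\omega$.

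For a set $T$ of sources, define the conditional expectation

$$\mathsf E_T(X)=\operatorname{tr}_{T^c}\!\left[(I_T\otimes\omega_{T^c})X\right]\otimes I_{T^c}.$$

It preserves self-adjointness. Since $\omega$ is a product state,

$$\mathsf E_T\mathsf E_{T'}=\mathsf E_{T\cap T'},\qquad\langle\mathsf E_T(X)\,Y\rangle=\langle X\,\mathsf E_T(Y)\rangle. \tag{8}$$

Put $F_{ab}(T)=\langle\mathsf E_T(X_a)\,\mathsf E_T(X_b)\rangle$.

*Lemma 2:* If $t(a)=j$ and $t(b)=k$, then

$$F_{ab}(T)=F_{ab}\big(T\cap S(j)\cap S(k)\big). \tag{9}$$

*Proof:* We have $X_a=\mathsf E_{S(j)}(X_a)$ and $X_b=\mathsf E_{S(k)}(X_b)$. By (8), both sides of (9) equal $\langle X_a\,\mathsf E_{T\cap S(j)\cap S(k)}(X_b)\rangle$. ∎

*Lemma 3:* Let $t(a)=j\ne k=t(b)$, and let $T$ be a union of $(j,k)$-clusters. Then $F_{ab}(T)$ is real.

*Proof:* Every parent of a node in $\mathcal A_{jk}$ lies in $\mathcal A_{jk}$, so these nodes may act first. The component with cluster $C$ then applies a unitary $U_C$ to the systems of the sources in $C$. Its outputs are the edges leaving the component, together with surplus systems. Let $U_*=\bigotimes_CU_C$, extended by the identity on the other sources.

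Let $\mathcal B_j$ consist of $j$ and its ancestors outside $\mathcal A_{jk}$, and define $\mathcal B_k$ likewise. These two sets are disjoint. The operator $U_*X_aU_*^\dagger$ acts only on the edges from $\mathcal A_{jk}$ into $\mathcal B_j$ and on the sources in $\mathcal B_j$. The same holds for $U_*X_bU_*^\dagger$ with $\mathcal B_k$. The two operators thus act on disjoint tensor factors.

The map $\mathsf E_T$ averages over whole clusters and over the sources outside $\mathcal A_{jk}$. After conjugation by $U_*$, averaging over a cluster $C$ becomes averaging over the outputs of its component in the state $U_C\omega_CU_C^\dagger$. Averaging an operator over some tensor factors cannot enlarge the set of factors on which it acts. So $U_*\mathsf E_T(X_a)U_*^\dagger$ and $U_*\mathsf E_T(X_b)U_*^\dagger$ still act on disjoint factors. Hence $\mathsf E_T(X_a)$ and $\mathsf E_T(X_b)$ commute, and their product is self-adjoint. ∎

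*Proof of Lemma 1:* Number the sources, as in Definition 1 if $G$ is orderable. Write $[s]=\{1,\dots,s\}$ and $\mathsf D_s=\mathsf E_{[s]}-\mathsf E_{[s-1]}$, and define

$$(\Gamma_s)_{ab}\triangleq\langle\mathsf D_s(X_a)\,\mathsf D_s(X_b)\rangle=F_{ab}([s])-F_{ab}([s-1]), \tag{10}$$

where the equality follows from (8). The first expression shows that $\Gamma_s$ is a Gram matrix, so $\Gamma_s\succeq0$. The second shows that $\sum_s\Gamma_s=\Gamma(X;\omega)$ and, by Lemma 2, that (3) holds.

Let $G$ be orderable, let $C$ be a $(j,k)$-cluster, and let $T$ be the union of the $(j,k)$-clusters preceding it. For $t(a)=j$ and $t(b)=k$, Equations (9) and (10) give

$$\sum_{s\in C}(\Gamma_s)_{ab}=F_{ab}(T\cup C)-F_{ab}(T).$$

This is real by Lemma 3, which proves (4). ∎

### B. A Gaussian Protocol for $\mathcal K(G)$

Here $G$ is any network and $V+i\Omega=Z+\sum_s\Gamma_s$ as in Definition 2. We need two lemmas. The first says when a node can send linear observables to different terminals.

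*Lemma 4:* Let a node hold linear observables $Y_a$, one for each $a$ with $t(a)$ in a set $J$ of terminals. Suppose that $[Y_a,Y_b]=0$ whenever $t(a)\ne t(b)$. Let $W_a$ be the quadratures of fresh vacuum modes, with $[W_a,W_b]=2i\Omega_{ab}$. For all but finitely many $\epsilon>0$, a Gaussian unitary produces disjoint groups of modes, indexed by $J$, such that $Y_a+\sqrt\epsilon\,W_a$ is a linear observable of group $t(a)$.

*Proof:* Write $[Y_a,Y_b]=2iB_{ab}$. The new observables have the block-diagonal commutator matrix $2i(B+\epsilon\Omega)$. Its blocks are nonsingular for all but finitely many $\epsilon$. A real change of basis within each block then gives canonical commutation relations. ∎

The second lemma assigns the unwanted commutators to relays.

*Lemma 5:* Let $t(a)=j\ne k=t(b)$. There are real numbers $c_{s,v}$, indexed by the relays $v\in\mathcal A_{jk}$ and the sources $s\in S(v)$, such that

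$$\sum_vc_{s,v}=\operatorname{Im}(\Gamma_s)_{ab}\ \text{ for every } s,\qquad\sum_sc_{s,v}=0\ \text{ for every } v. \tag{11}$$

*Proof:* Call two sources *linked* if both lie in $S(v)$ for some relay $v\in\mathcal A_{jk}$. The sets $S(v)$ are nonempty and increase along edges, so each cluster is connected under linking. The differences $\delta_s-\delta_{s'}$ of unit vectors, taken over linked pairs, therefore span the vectors on a cluster whose entries sum to zero.

By (3) and (4), the vector $(\operatorname{Im}(\Gamma_s)_{ab})_s$ is a real combination of such differences. Assigning each difference to a relay that links its pair gives (11). ∎

We now describe the protocol, which depends on a small $\epsilon>0$. Each source or relay $v$ builds a linear observable $Y_{v,a}$ for every $a$ such that $v$ is an ancestor of $t(a)$.

Source $s$ factors $\Gamma_s=M^\dagger M$. On vacuum modes with annihilation operators $\alpha_m$ it defines

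$$Y^0_{s,a}=\sum_m\left(M_{ma}\alpha_m^\dagger+\overline{M_{ma}}\,\alpha_m\right).$$

These observables have mean zero and satisfy

$$\langle Y^0_{s,a}Y^0_{s,b}\rangle=(\Gamma_s)_{ab},\qquad[Y^0_{s,a},Y^0_{s,b}]=2i\operatorname{Im}(\Gamma_s)_{ab}.$$

By (3), they vanish unless $s\in S(t(a))$. We start with $Y_{s,a}=Y^0_{s,a}$ at the sources and $Y_{v,a}=0$ at the relays.

Next, consider each pair $a<b$ with $t(a)\ne t(b)$, and each coefficient $c=c_{s,v}$ that Lemma 5 gives for this pair. Source $s$ prepares a separate two-mode squeezed state with quadratures $(q,p)$ and $(q',p')$, in which $q-q'$ and $p+p'$ have variance $\epsilon$. It forwards the primed mode to relay $v$. We then

- add $q$ to $Y_{s,a}$ and $-cp$ to $Y_{s,b}$;
- add $-q'$ to $Y_{v,a}$ and $-cp'$ to $Y_{v,b}$.

As in continuous-variable teleportation [15], the added terms are large individually but nearly cancel in pairs. By (11), after all the additions,

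$$[Y_{s,a},Y_{s,b}]=2i\Big(\operatorname{Im}(\Gamma_s)_{ab}-\sum_vc_{s,v}\Big)=0,\qquad[Y_{v,a},Y_{v,b}]=2i\sum_sc_{s,v}=0.$$

Different pairs $(a,b)$ use different modes. So the commutators between observables meant for the same terminal are unchanged, and in particular they do not depend on $\epsilon$.

Every source and relay now applies Lemma 4 and forwards group $j$ along a directed path to terminal $j$. If terminal $j$ has $m_j$ ancestors, it holds the linear observables

$$R'_a=\sum_{v\text{ ancestor of }j}\left(Y_{v,a}+\sqrt\epsilon\,W_{v,a}\right),\qquad t(a)=j. \tag{12}$$

Since $\sum_s\operatorname{Im}\Gamma_s=\Omega$, these satisfy $[R'_a,R'_b]=2i(1+\epsilon m_j)\Omega_{ab}$. The terminal extracts modes with quadratures $R'_a/\sqrt{1+\epsilon m_j}$ and discards the rest.

The output is a centered Gaussian state. In (12), the difference $R'_a-\sum_sY^0_{s,a}$ is a fixed finite sum of terms $q-q'$, $-c(p+p')$, and $\sqrt\epsilon\,W_{v,a}$. Its variance is therefore $O(\epsilon)$. As $\epsilon\to0$ through values permitted by Lemma 4, the output covariance tends to $\sum_s\operatorname{Re}\Gamma_s=V-Z$.

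A final shared displacement of covariance $Z$ and of the required mean gives Gaussian states converging to $\rho$. Thus $\rho\in\mathcal P_{\mathcal G}(G)$. Together with the converse and the inclusion $\mathcal P_{\mathcal G}(G)\subseteq\mathcal P(G)$, this proves Theorem 1. ∎

## IV. PROOF OF THEOREM 2

### A. Exact Preparation

Without relays, (4) says that each $\operatorname{Im}\Gamma_s$ is block diagonal. Bring each block into antisymmetric normal form. This gives $\Gamma_s=L_s\Gamma'_sL_s^{\mathsf T}$, with $L_s$ real, invertible, and block diagonal, where after a reordering of indices

$$\Gamma'_s=\begin{pmatrix}P+i\Omega'&Q\\Q^{\mathsf T}&K\end{pmatrix}.$$

Here $P,Q,K$ are real, and $\Omega'$ is the canonical form of a system with at most $n_j$ modes for each terminal $j$ served by $s$. With $K^+$ denoting the pseudoinverse,

$$\Gamma'_s=\begin{pmatrix}P-QK^+Q^{\mathsf T}+i\Omega'&0\\0&0\end{pmatrix}+\begin{pmatrix}QK^+Q^{\mathsf T}&Q\\Q^{\mathsf T}&K\end{pmatrix}.$$

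Both terms are positive semidefinite by the Schur complement criterion. The second is real, so we move its contribution into $Z$.

Source $s$ prepares the centered Gaussian state of covariance $P-QK^+Q^{\mathsf T}$ and distributes its modes. Let $\xi_s$ be its vector of quadratures, padded with zeros. Terminal $j$ holds the $j$-th block of $\sum_sL_s\xi_s$. These observables are canonical because $\sum_s\operatorname{Im}\Gamma_s=\Omega$, so the terminal can extract them as its modes. Their covariance is $V-Z$, and a shared Gaussian displacement yields the target state exactly. ∎

### B. Proof of Corollary 1

Both $V+i\Omega$ and the constraints of Definition 2 are invariant under permutations of the terminals. They are also invariant under complex conjugation combined with a sign change of all momenta. We may average the decomposition (2) over these symmetries.

On its $\kappa$ terminals, each $\Gamma_s$ then equals $\binom{N-1}{\kappa-1}^{-1}(V'+i\Omega)$ for one and the same $V'$. This $V'$ has the form described in the corollary, with eigenvalues $\lambda'_q,\mu'_q,\lambda'_p,\mu'_p$. The condition $\Gamma_s\succeq0$ says that these are positive, with $\lambda'_q\lambda'_p\ge1$ and $\mu'_q\mu'_p\ge1$.

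For either quadrature, $\sum_s\operatorname{Re}\Gamma_s$ has eigenvalue $\lambda'$ on $(1,\dots,1)$. Comparing traces shows that its other eigenvalue is $(1-\theta)\mu'+\theta\lambda'$. So $Z\succeq0$ means that, for both quadratures,

$$\lambda\ge\lambda',\qquad\mu\ge(1-\theta)\mu'+\theta\lambda'.$$

We may lower $\lambda'_p$ to $1/\lambda'_q$. Setting $\beta=\lambda'_q$ and eliminating $\mu'_q,\mu'_p$ gives (6).

For the GHZ state, $u<1<w$ and $\beta\ge1/u>1$. The factor $w-\theta/\beta$ is thus positive, so the first condition in (6) follows from the second. The product in (6) equals $uw+\theta^2-\theta(u/\beta+w\beta)$, which is largest at $\beta=1/u$. With $x=e^{-2r}$, expansion gives

$$u\left[(u-\theta/u)(w-\theta u)-(1-\theta)^2\right]=\frac{\eta(1-x)^2}{x}\,g(x),$$

where $g(x)=(1-\eta)u-\theta(1+\eta x(2+u))$ and $u=1-\eta+\eta x$. This proves (7).

In the triangle, $\theta=1/4$. The function $g$ is concave, with

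$$g(0)=(1-\eta)^2-\tfrac14,\qquad g(1)=\tfrac{3-7\eta}{4},\qquad g'(0)=\tfrac{\eta(1-3\eta)}{4}.$$

If $\eta\le3/7$, then $g\ge0$ on $[0,1]$. If $\eta\ge1/2$, then $g<0$ on $(0,1]$. ∎

## V. PROOF OF THEOREM 3

*Part 1.* The network of a circuit has one source and one terminal for each site, one relay for each gate, and edges along the wires. By induction over the gates, $S(v)$ is an interval containing the sites of $v$. These intervals are nested along edges, so every cluster is an interval. The left-to-right numbering therefore satisfies Definition 1.

*Part 2.* Fix sites $j\ne k$ and identify each source with its site. Put

$$L=\operatorname{dist}(j,k),\qquad m(v)=\max\{\operatorname{dist}(v,j),\operatorname{dist}(v,k)\}.$$

The node $(v,\tau)$ lies in $\mathcal A_{jk}$ exactly when $m(v)\le d-\tau$. Call $v$ *inner* if $m(v)\le d-1$. An inner site lies in the same cluster as all its neighbors, because they are all parents of $(v,1)\in\mathcal A_{jk}$.

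If $L\ge2d-1$, no site is inner. Then $\mathcal A_{jk}$ contains no relay, and all clusters are singletons.

If $L\le2d-2$, we show that there is only one cluster. Let $\Lambda$ be the box with opposite corners $j$ and $k$. Let $\Lambda_0$ be the set of its sites at distance $\ell_0=\lfloor L/2\rfloor$ from $j$. All sites in $\Lambda_0$ are inner. Start from any $v$ with $m(v)\le d$.

- If $v\notin\Lambda$, a step toward $\Lambda$ lowers both distances and lands on an inner site.
- If $v\in\Lambda\setminus\Lambda_0$, step within $\Lambda$ so that the distance from $j$ moves toward $\ell_0$. One of the two distances falls, and the other stays at most $\lceil L/2\rceil\le d-1$. This step also lands on an inner site.

So $v$ shares its cluster with a site of $\Lambda_0$. Any two sites of $\Lambda_0$ are joined by moves within $\Lambda_0$ that change two coordinates by one unit each. Consecutive sites of such a chain have a common neighbor and hence share a cluster.

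In both cases every numbering of the sources satisfies Definition 1, and Theorem 1 applies.

*Part 3.* By Section III-A, $V+i\Omega=Z+\sum_s\Gamma_s$, where $\Gamma_s^{jk}=0$ unless $s$ is within distance $d$ of both $j$ and $k$. This gives (3) for $G_{2d+1}(H)$.

For such an $s$, every site on a shortest path from $s$ to $j$ is within distance $2d$ of both $j$ and $k$. These sites are inner for $G_{2d+1}(H)$, so $s$ lies in the $(j,k)$-cluster of $j$. The sum in (4) over this cluster is therefore $\sum_s\operatorname{Im}\Gamma_s^{jk}=\Omega^{jk}=0$. Over every other cluster it vanishes term by term. Hence $V\in\mathcal K(G_{2d+1}(H))$, and the protocol of Section III-B completes the proof. ∎
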